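\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\U}{{\rm U}}
\newcommand{\Gr}{{\rm G}}
\newcommand{\Or}{{\rm O}}
\newcommand{\Spr}{{\rm Sp}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
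\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\Large\bf Eigenvalues of Brauer-type Casimir elements\\ from Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Iorgov, Molev and Ragoucy for the
Harish-Chandra images of the orthogonal and symplectic Casimir elements
attached to the symmetrizer and anti-symmetrizer of the Brauer algebra.
In two of the four cases Schur's lemma reduces the eigenvalue to the trace of a
polynomial in one Cartan generator, which is read off from Weyl's character
formula. The other two follow by the substitution $N\mapsto -N$.
The argument works for arbitrary values of the shift parameters.
\end{abstract}

\section{Introduction}
\label{sec:int}

Operators which commute with a classical group on a space of tensors give rise
to central elements of the corresponding enveloping algebra. Let $\Gr_N$ be the
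orthogonal group $\Or_N$ or the symplectic group $\Spr_N$, let $\g_N$ be its
Lie algebra, of rank $n=\lfloor N/2\rfloor\ge 1$, and let $F=[F_{ij}]$ be the
matrix of standard generators of $\g_N$. An element $C$ of the Brauer algebra
acting on $(\CC^N)^{\ot m}$ and a tuple $u=(u_1,\dots,u_m)$ of complex numbers
determine the Casimir element
\begin{equation}\label{cas}
T_C(u)=\tr\, C\,(F_1+u_1)\dots(F_m+u_m)\in\U(\g_N)^{\Gr_N}.
\end{equation}
Here $F_a$ is the matrix $F$ placed in the $a$-th tensor factor, and the trace
is over $(\CC^N)^{\ot m}$. Since $C$ has numerical entries, it may equally well
be written on the right.

Iorgov, Molev and Ragoucy \cite{imr} found the Harish-Chandra images of these
elements when $C$ is the symmetrizer $S^{(m)}$ or the anti-symmetrizer $A^{(m)}$
and the $u_a$ form a progression with step $\pm1$. Their main formulas
\cite[Theorems~3.3 and~3.8]{imr} are
\begin{align}
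\label{maino}
\tr\,S^{(2k)}(F_1+k-1)\dots(F_{2k}-k)&\mapsto
\frac{N+4k-2}{N+2k-2}\;h_k(l_1^2,\dots,l_n^2\,|\,a),\\
\label{mainsp}
\frac{n-k+1}{n-2k+1}\;\tr\,S^{(2k)}(F_1-k+1)\dots(F_{2k}+k)&\mapsto
(-1)^k\,e_k(l_1^2,\dots,l_n^2\,|\,a),
\end{align}
the first for $\oa_N$ with $k\ge1$ and the second for $\spa_{2n}$ with
$1\le k\le n$. The factorial symmetric polynomials on the right are
defined in Sec.~\ref{subsec:fsp}.

The proof in \cite{imr} identifies the images through Okounkov's
characterization theorem \cite{o:qi}. The required vanishing is deduced from the
spectrum of the Jucys--Murphy elements and tensor product decompositions, and the
leading terms come from separate calculations in \cite{m:ff} and \cite{mr:cm}.
Molev and Mukhin \cite{mm:yc} gave a second proof, which goes through Yangian
characters and also ends with the characterization theorem; see also
\cite[Prop.~5.4.1 and Sec.~13.4]{m:so}. The recent orthosymplectic extension
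\cite{mnr} builds on \cite{mm:yc} and uses \eqref{maino} as the base of an
induction. For the anti-symmetrizers, the resulting central elements had appeared
earlier in other forms; see \cite{mn:ci} and the references in \cite{imr}.

We calculate the eigenvalues directly, using none of these tools. The eigenvalue
of \eqref{cas} in an irreducible module $V(\la)$ is its normalized trace in that
module. If this trace is taken \emph{before} the trace over the tensor space,
then Schur's lemma leaves a single matrix entry to be found. The entry
at the $m$-th tensor power of the first basis vector involves only $F_{11}$. For
$\oa_N$ and $C=S^{(m)}$ the eigenvalue is therefore
\[
\frac{\tr\,S^{(m)}}{\dim V(\la)}\;\tr_{V(\la)}\,(F_{11}+u_1)\dots(F_{11}+u_m),
\]
and Weyl's character formula turns this into \eqref{maino}. The whole proof of
\eqref{maino} consists of Lemma~\ref{lem:schur} and Proposition~\ref{prop:mean}.
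Formula \eqref{mainsp} is the same identity with $N$ replaced by $-2n$ and $\la$
transposed, and the anti-symmetrizers are handled in the same two steps.
As the $u_a$ remain arbitrary throughout, the four theorems and the four
corollaries of \cite{imr} all follow by specialization.

Several ingredients are borrowed. The expansion of the character in
Proposition~\ref{prop:mean} is the one-variable case of the binomial formula of
Okounkov and Olshanski \cite[Theorem~1.2]{oo:ss2}; we include a proof, adapted
from theirs. They also applied it to averages over the group
\cite[Sec.~3]{oo:ss2}. Molev and Rozhkovskaya \cite{mr:cm} obtained leading terms
by applying the binomial formula on the tensor space, whereas we apply it to
$V(\la)$. Taking the trace over both modules to find a Casimir eigenvalue is an
old device; see Okubo \cite{ok}. So is the $N\mapsto-N$ duality; see \cite{mv} and the
references there. What we add is the reduction to $F_{11}$ and the
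resulting proof.

\section{Brauer algebra}
\label{sec:bra}

We fix notation and recall some standard facts; see \cite{b:aw} and \cite{m:so}.
The Brauer algebra $\Bc_m(\om)$ over $\CC(\om)$ has a basis of diagrams, that is,
perfect matchings on two rows of $m$ dots. Diagrams are multiplied by
concatenation, each closed loop contributing a factor $\om$. The algebra is
generated by the transpositions $s_{ab}\in\Sym_m$ and the diagrams $\ep_{ab}$,
in which $a$ is joined to $b$ within each row and all other edges are vertical.
We call an element \emph{regular} at a value of $\om$ if its coefficients have no
pole there.

The anti-symmetrizer and the symmetrizer are the idempotents
\begin{equation}\label{sym}
A^{(m)}=\frac1{m!}\sum_{s\in\Sym_m}{\rm sgn}\,s\cdot s,\qquad
S^{(m)}=\frac1{m!}\prod_{1\le a<b\le m}
\Big(1+\frac{s_{ab}}{b-a}-\frac{\ep_{ab}}{\om/2+b-a-1}\Big),
\end{equation}
with the factors ordered lexicographically. The latter satisfies
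$s_{ab}\,S^{(m)}=S^{(m)}$ and $\ep_{ab}\,S^{(m)}=0$.

Let $\xi_1,\dots,\xi_N$ be the standard basis of $\CC^N$, let $e_{ij}$ be the
matrix units, and put $i'=N-i+1$. In the orthogonal case set $\theta=1$ and
$\si_i=1$ for all $i$. In the symplectic case set $\theta=-1$, with $\si_i=1$ for
$i\le n$ and $\si_i=-1$ for $i>n$. Then $\Gr_N$ is the group preserving the form
$(\xi_i,\xi_j)=\si_i\,\delta_{ij'}$; it is stable under the usual matrix
transposition $g\mapsto g^t$. With
\[
P=\sum_{i,j=1}^N e_{ij}\ot e_{ji},\qquad
Q=\sum_{i,j=1}^N \si_i\si_j\,e_{ij}\ot e_{i'j'},
\]
the elements regular at $\om=\theta N$ act on $(\CC^N)^{\ot m}$ by
\begin{equation}\label{act}
\om\mapsto\theta N,\qquad s_{ab}\mapsto\theta P_{ab},\qquad
\ep_{ab}\mapsto\theta\, Q_{ab},
\end{equation}
and this action commutes with $\Gr_N$. We denote an element and its image by the
same letter. A tensor is \emph{traceless} if it is killed by all $Q_{ab}$; it is
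then killed by every diagram which is not a permutation.

In the orthogonal case $S^{(m)}$ projects onto the traceless symmetric tensors,
that is, the harmonic polynomials of degree $m$. In the symplectic case $A^{(m)}$
projects onto all symmetric tensors. These two $\Gr_N$-modules are irreducible
\cite{w:cg}, and their respective dimensions are
\begin{equation}\label{dim}
\al_m(N)\binom{N+m-2}{m}\quad\text{and}\quad\binom{N+m-1}{m},
\qquad\text{where}\quad \al_m(\om)=\frac{\om+2m-2}{\om+m-2}.
\end{equation}

Finally, joining the last dots of the two rows defines a linear map
$\cl_m:\Bc_m(\om)\to\Bc_{m-1}(\om)$, a loop being again replaced by $\om$.
Under \eqref{act} it becomes a partial trace:
\begin{equation}\label{close}
\cl_m\,C\mapsto\theta\,\tr_m\,C.
\end{equation}
To see this, compare the diagram identity
$\ep_{m\,m+1}\,C\,\ep_{m\,m+1}=(\cl_m\,C)\,\ep_{m\,m+1}$ with the matrix identity
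$Q_{m\,m+1}\,C\,Q_{m\,m+1}=(\tr_m\,C)\,Q_{m\,m+1}$.

\section{Harish-Chandra images}
\label{sec:hc}

The Lie algebra $\g_N\subset\gl_N$ is spanned by the elements
$F_{ij}=E_{ij}-\si_i\si_j\,E_{j'i'}$, and $F=\sum_{i,j}F_{ij}\ot e_{ij}$.
A highest vector of weight $\la=(\la_1,\dots,\la_n)$ is killed by the $F_{ij}$
with $i<j$, and $F_{ii}$ multiplies it by $\la_i$ for $i\le n$. We use three
constants:
\[
\begin{array}{c|ccc}
\g_N&\ \oa_{2n}\ &\ \oa_{2n+1}\ &\ \spa_{2n}\ \\ \hline
\ve&0&1/2&1\\
\eta&0&1&1\\
d=2n-2+\eta&N-2&N-2&N-1
\end{array}
\]
and set $l_i=\la_i+n-i+\ve$.

For a partition $\la$ of length $\ell(\la)\le n$, let $V(\la)$ be the
corresponding irreducible $\Gr_N$-module. An element $Z\in\U(\g_N)^{\Gr_N}$ acts
on $V(\la)$, and on every highest vector of weight $\la$, by a scalar
$\chi_\la(Z)$. This scalar is a symmetric polynomial in $l_1^2,\dots,l_n^2$, the
\emph{Harish-Chandra image} of $Z$. The polynomial is determined by its values at
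partitions, so no other weights need to be considered. For any $X\in\U(\g_N)$
write
\[
\langle X\rangle_\la=\frac{\tr_{V(\la)}X}{\dim V(\la)},
\]
so that $\langle Z\rangle_\la=\chi_\la(Z)$ for invariant $Z$. Throughout,
$m\ge1$ and
\[
p(t)=(t+u_1)\dots(t+u_m).
\]

\begin{lem}\label{lem:schur}
Let $C=S^{(m)}$ in the orthogonal case and $C=A^{(m)}$ in the symplectic case.
Then
\[
\chi_\la\big(T_C(u)\big)=\tr\,C\cdot\big\langle p(F_{11})\big\rangle_\la.
\]
\end{lem}

\begin{proof}
Apply $\langle\,\cdot\,\rangle_\la$ to each entry of the matrix
$(F_1+u_1)\dots(F_m+u_m)$. The result is a numerical matrix
$Y\in\End(\CC^N)^{\ot m}$ with $\chi_\la(T_C(u))=\tr\,CY=\tr\,CYC$.
The adjoint action of $g\in\Gr_N$ on the entries of $F$ transforms $F$ into
$g^tF(g^t)^{-1}$, and it preserves $\langle\,\cdot\,\rangle_\la$. Hence $Y$
commutes with $\Gr_N$. As $C$ projects onto an irreducible module, Schur's lemma
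gives $CYC=c\,C$ for a scalar $c$.

Let $w=\xi_1\ot\dots\ot\xi_1$ and let $w^*$ be the dual basis covector. Both are
fixed by the $P_{ab}$ and killed by the $Q_{ab}$, so that $Cw=w$ and $w^*C=w^*$
by \eqref{sym}. Therefore $c=w^*Yw=\langle p(F_{11})\rangle_\la$.
\end{proof}

\subsection{Factorial symmetric polynomials and characters}
\label{subsec:fsp}

Put $a_i=(\ve+i-1)^2$ and $(z\,|\,a)^r=(z-a_1)\dots(z-a_r)$. The factorial
complete and elementary symmetric polynomials are
\begin{align*}
h_r(z_1,\dots,z_n\,|\,a)&=\sum_{1\le i_1\le\dots\le i_r\le n}\
\prod_{j=1}^r(z_{i_j}-a_{i_j+j-1}),\\
e_r(z_1,\dots,z_n\,|\,a)&=\sum_{1\le i_1<\dots<i_r\le n}\
\prod_{j=1}^r(z_{i_j}-a_{i_j-j+1}).
\end{align*}
Writing them as $h_r^{(n)}$ and $e_r^{(n)}$, we have the familiar identities of
Laurent series in $z^{-1}$ (cf.~\cite{oo:ss})
\begin{equation}\label{gen}
\prod_{i=1}^n\frac1{z-z_i}=\sum_{r\ge0}\frac{h^{(n)}_r}{(z\,|\,a)^{n+r}},\qquad
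\prod_{i=1}^n(z-z_i)=\sum_{r=0}^n(-1)^r\,e^{(n)}_r\,(z\,|\,a)^{n-r}.
\end{equation}
They hold by induction on $n$. Indeed, the recurrences
\[
h_r^{(n)}=h_r^{(n-1)}+(z_n-a_{n+r-1})\,h_{r-1}^{(n)},\qquad
e_r^{(n)}=e_r^{(n-1)}+(z_n-a_{n-r+1})\,e_{r-1}^{(n-1)}
\]
say that multiplication by $z-z_n$ takes the first sum for $n$ to that for
$n-1$, and the second sum for $n-1$ to that for $n$. From now on $h_r(\la)$ and
$e_r(\la)$ denote the values of these polynomials at $z_i=l_i^2$.

The parameters $u_a$ will enter the answers only through the numbers
\[
c_r(u)=\frac{(m-2r)!}{m!}\,(\Delta^rp)(0),\qquad 0\le r\le m/2,
\]
where $\Delta p(t)=p(t+1)-2p(t)+p(t-1)$. Since $\Delta$ commutes with
$t\mapsto-t$, we have $c_r(-u)=(-1)^m c_r(u)$. If the $u_a$ are
$v,v-1,\dots,v-m+1$ in any order, then $p(t)=m!\binom{t+v}{m}$, and Pascal's
rule gives $\Delta^rp(t)=m!\binom{t+v-r}{m-2r}$. In this case
\begin{equation}\label{prog}
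c_r(u)=(v-r)(v-r-1)\dots(v-m+r+1),
\end{equation}
with $m-2r$ factors. For $m=2k$ and $v=k-1$ or $v=k$, one of the factors is zero
unless $r=k$. Thus
\begin{equation}\label{delta}
c_r(u)=\delta_{rk}\qquad\text{for}\quad u=(k-1,\dots,-k)\quad\text{and}\quad
u=(-k+1,\dots,k).
\end{equation}

\begin{prop}\label{prop:mean}
With $y=x+x^{-1}-2$ we have
\begin{equation}\label{char}
\big\langle x^{F_{11}}\big\rangle_\la
=\sum_{r\ge0}\frac{d!}{(d+2r)!}\;h_r(\la)\,y^r.
\end{equation}
Consequently,
\begin{equation}\label{mean}
\binom{d+m}{m}\big\langle p(F_{11})\big\rangle_\la
=\sum_{r=0}^{\lfloor m/2\rfloor}\binom{d+m}{m-2r}\,c_r(u)\,h_r(\la).
\end{equation}
\end{prop}

\begin{proof}
By Weyl's formula, the trace of $x_1^{F_{11}}\dots x_n^{F_{nn}}$ in $V(\la)$ is
a constant multiple of
\begin{equation}\label{weyl}
\frac{\det\big[f_{l_j}(y_i)\big]_{i,j=1}^n}{\prod_{i<j}(y_i-y_j)},
\qquad y_i=x_i+x_i^{-1}-2,
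\end{equation}
where the polynomials $f_l$, normalized by $f_l(0)=1$, are
\[
f_l(y)=\frac{x^l+x^{-l}}2\quad\text{if }\ve=0,\qquad
f_l(y)=\frac{\ve}{l}\cdot\frac{x^l-x^{-l}}{x^{\ve}-x^{-\ve}}
\quad\text{otherwise}.
\]
These are Chebyshev polynomials, with the classical expansion
\begin{equation}\label{cheb}
f_l(y)=\sum_{q\ge0}\frac{(l^2\,|\,a)^q}{(2q+\eta)!}\;y^q.
\end{equation}
(To check it, compare coefficients in
$y(y+4)f_l''+\big((2\ve+1)y+4\eta+2\big)f_l'=(l^2-\ve^2)f_l$. This equation says
that $(x\,\partial_x)^2$ multiplies $x^l\pm x^{-l}$ by $l^2$.)

Put $y_1=y$ in \eqref{weyl} and let $y_2,\dots,y_n\to0$. Up to a constant, the
denominator is replaced by $y^{n-1}$, and rows $2,\dots,n$ by the coefficients of
$y^0,\dots,y^{n-2}$ in $f_{l_j}(y)$. By \eqref{cheb}, row operations turn these
into the Vandermonde rows $[\,l_j^{2q}\,]$ with $q=0,\dots,n-2$. The $l_j^2$ are
distinct, so expansion along the first row gives
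\[
\big\langle x^{F_{11}}\big\rangle_\la={\rm const}\cdot
\sum_{q\ge0}\frac{y^{\,q-n+1}}{(2q+\eta)!}\
\sum_{j=1}^n\frac{(l_j^2\,|\,a)^q}{\prod_{i\ne j}(l_j^2-l_i^2)}.
\]
The inner sum is the sum of the residues of $(z\,|\,a)^q/\prod_i(z-l_i^2)$, that
is, its coefficient of $z^{-1}$ at infinity. By the first identity in
\eqref{gen}, this is $h_{q-n+1}(\la)$ for $q\ge n-1$ and zero otherwise. Setting
$x=1$ shows that the constant is $d!$, which proves \eqref{char}.

Now apply the linear functional $x^j\mapsto p(j)$ on Laurent polynomials to
\eqref{char}. It takes the left hand side to $\langle p(F_{11})\rangle_\la$ and
$y^r$ to $(\Delta^rp)(0)$. This gives \eqref{mean}.
\end{proof}

\subsection{Casimir elements in the orthogonal case}
\label{subsec:o}

\begin{thm}\label{thm:o}
For $\g_N=\oa_N$, all $m\ge1$ and all $u$,
\begin{equation}\label{so}
\chi_\la\big(T_{S^{(m)}}(u)\big)=\al_m(N)\sum_{r=0}^{\lfloor m/2\rfloor}
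\binom{N+m-2}{m-2r}\,c_r(u)\,h_r(\la).
\end{equation}
In particular, \eqref{maino} holds for all $k\ge1$.
\end{thm}

\begin{proof}
Here $d=N-2$, and $\tr\,S^{(m)}=\al_m(N)\binom{d+m}{m}$ by \eqref{dim}.
Substituting \eqref{mean} into Lemma~\ref{lem:schur} gives \eqref{so}. The last
claim follows from \eqref{delta}.
\end{proof}

\subsection{Casimir elements in the symplectic case}
\label{subsec:sp}

For a fixed partition, both sides of \eqref{so} are rational functions of $N$.
The next two lemmas identify their values at $N=-2n$. As usual, $\la'$ denotes
the transposed partition.

\begin{lem}\label{lem:dual}
For any $C\in\Bc_m(\om)$, any $u$ and any partition $\mu$ there is a rational
function $\vp_\mu(\om;u)$ of $\om$, regular wherever $C$ is, such that
\[
\chi_\la\big(T_C(u)\big)=
\begin{cases}
\vp_\la(N;u)&\text{for}\quad\g_N=\oa_N,\\
\vp_{\la'}(-N;-u)&\text{for}\quad\g_N=\spa_N,
\end{cases}
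\]
whenever $\ell(\la)\le n$ and $C$ is regular at $\theta N$.
\end{lem}

\begin{proof}
Let $q=|\mu|$. In $\Bc_{q+m}(\om)$ place $C$ on the last $m$ strands, put
$X_a=\sum_{b=1}^q(\ep_{b\,q+a}-s_{b\,q+a})$, and form
\[
B=\cl_{q+1}\dots\cl_{q+m}\big(C\,(X_1+u_1)\dots(X_m+u_m)\big)\in\Bc_q(\om).
\]
Discard the diagrams in $B$ which are not permutations. Define $\vp_\mu(\om;u)$
as the normalized trace of what remains in the irreducible $\Sym_q$-module
labelled by $\mu$. This construction creates no poles.

As in \cite{imr}, let $\g_N$ act on $\CC^N$, and hence on $(\CC^N)^{\ot q}$, by
$F_{ij}\mapsto-e_{ji}+\si_i\si_j\,e_{i'j'}$. Then $F_a$ becomes the operator
$\sum_b(Q_{b\,q+a}-P_{b\,q+a})=\theta X_a$, so that $F_a+\theta u_a$ becomes
$\theta(X_a+u_a)$. By \eqref{close}, the element $T_C(\theta u)$ acts on
$(\CC^N)^{\ot q}$ as $B$.

Let $W$ be the span of $\xi_{1'},\dots,\xi_{n'}$. It is isotropic, so all tensors
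in $W^{\ot q}$ are traceless. The $F_{ij}$ with $i\le n<j$ kill $W$, and those
with $i,j\le n$ act on it as in the vector representation of $\gl_n$. Hence, for
$\la\vdash q$, the space $M$ of $\gl_n$-highest vectors of weight $\la$ in
$W^{\ot q}$ consists of $\g_N$-highest vectors of that weight. By the
Schur--Weyl duality for $\gl_n$, the operators $P_{ab}$ make $M$ the irreducible
$\Sym_q$-module labelled by $\la$. Under $s_{ab}\mapsto\theta P_{ab}$ its label is
therefore $\mu=\la$ if $\theta=1$ and $\mu=\la'$ if $\theta=-1$. Taking the
normalized trace of $B$ in $M$, we get $\chi_\la(T_C(\theta u))=\vp_\mu(\theta N;u)$.
\end{proof}

\begin{lem}\label{lem:he}
For any partition $\mu$ there are polynomials $H_r(\mu;\ka)$ in $\ka$,
independent of $n$ and $\ve$, such that for $\ell(\la)\le n$
\[
H_r(\la;\,n+\ve)=h_r(\la)\qquad\text{and}\qquad
H_r(\la';\,1-n-\ve)=(-1)^r\,e_r(\la).
\]
\end{lem}

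\begin{proof}
Define the polynomials by the following expansion in $\CC[\ka][[z^{-1}]]$, where
the product is over the boxes of $\mu$:
\[
R_\mu(\ka)=\prod_{(i,j)\in\mu}\frac{z-(\ka+j-i-1)^2}{z-(\ka+j-i)^2}
=\sum_{r\ge0}\frac{H_r(\mu;\ka)}{(z-\ka^2)\dots\big(z-(\ka+r-1)^2\big)}.
\]
Exchanging $i$ and $j$ shows that $R_{\mu'}(1-\ka)=R_\mu(\ka)^{-1}$. The product
telescopes along each row, giving
$R_\la(n+\ve)=(z\,|\,a)^n/\prod_{i=1}^n(z-l_i^2)$. The denominator of the $r$-th
term equals $(z-a_{n+1})\dots(z-a_{n+r})$ at $\ka=n+\ve$, and for $r\le n$ it
equals $(z-a_n)\dots(z-a_{n-r+1})$ at $\ka=1-n-\ve$. The two claims are now the
two identities \eqref{gen}.
\end{proof}

Take $\g_N=\spa_{2n}$ and consider the element
\begin{equation}\label{dsp}
D(u)=\frac{T_{S^{(m)}}(u)}{\al_m(-2n)}
=\frac{n-m/2+1}{n-m+1}\;\tr\,S^{(m)}(F_1+u_1)\dots(F_m+u_m).
\end{equation}
This formula makes sense as written only for $n\ge m$. In \cite{imr}, following
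\cite[Sec.~3.3]{m:ff}, it is extended to $n\ge m/2$ by first rewriting it so that
the poles in $n$ cancel. The outcome is a linear combination, with coefficients
rational in $n$, of complete contractions of products of entries of $F$. Each
contraction is described by a diagram, so the definition takes the form
\begin{equation}\label{cont}
D(u)=C_0+\sum_{j=1}^m\tr\,C_j\,F_1\dots F_j,
\end{equation}
where the $C_j\in\Bc_j(\om)$ do not depend on $n$ and are regular at $\om=-2n$
for all $n\ge m/2$. An explicit expression of this kind follows from
\cite[Sec.~2.2]{m:ss}. The proof below applies to any expression \eqref{cont}
which agrees with \eqref{dsp} for large $n$, so it also shows that the choice is
immaterial.

\begin{thm}\label{thm:sp}
For $\g_N=\spa_{2n}$, all $1\le m\le 2n$ and all $u$,
\begin{equation}\label{ssp}
\chi_\la\big(D(u)\big)=\sum_{r=0}^{\lfloor m/2\rfloor}(-1)^r
\binom{2n-2r+1}{m-2r}\,c_r(u)\,e_r(\la).
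\end{equation}
In particular, \eqref{mainsp} holds for all $1\le k\le n$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:dual} to $C=\al_m(\om)^{-1}S^{(m)}$. We have $n+\ve=N/2$ for
$\oa_N$, so Theorem~\ref{thm:o} and Lemma~\ref{lem:he} show that
\[
\vp_\mu(\om;u)=\sum_r\binom{\om+m-2}{m-2r}\,c_r(u)\,H_r(\mu;\,\om/2)
\]
for all large integers $\om$, and hence identically. Put $\mu=\la'$ and
$\om=-2n$, and replace $u$ by $-u$. Since $c_r(-u)=(-1)^mc_r(u)$ and
$\binom{-x}{j}=(-1)^j\binom{x+j-1}{j}$, we obtain for all large $n$
\[
\chi_\la\big(D(u)\big)=\sum_r\binom{2n-2r+1}{m-2r}\,c_r(u)\,H_r(\la';\,-n).
\]
By Lemma~\ref{lem:dual} applied to the terms of \eqref{cont}, the left hand side
is given by a single rational function of $n$ for all
$n\ge\max\{m/2,\ell(\la)\}$. The equality therefore holds in this whole range.
Finally, $H_r(\la';-n)=(-1)^re_r(\la)$ by Lemma~\ref{lem:he} with $\ve=1$. This
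proves \eqref{ssp}, and \eqref{mainsp} follows from \eqref{delta}.
\end{proof}

The top degree components of $h_k(\la)$ and $e_k(\la)$ are the ordinary complete
and elementary symmetric polynomials in the $l_i^2$. Hence the elements in
\eqref{maino} or \eqref{mainsp} with $k=1,\dots,n$ freely generate the
commutative algebra $\U(\g_N)^{\Gr_N}$.

\subsection{Casimir elements from the anti-symmetrizer}
\label{subsec:a}

Here the two series exchange roles.

\begin{thm}\label{thm:a}
For all $m\ge1$ and all $u$,
\begin{alignat}{2}
\label{asp}
\chi_\la\big(T_{A^{(m)}}(u)\big)&=\sum_{r=0}^{\lfloor m/2\rfloor}
\binom{N+m-1}{m-2r}\,c_r(u)\,h_r(\la)&\qquad&\text{for}\quad\g_N=\spa_N,\\
\label{ao}
\chi_\la\big(T_{A^{(m)}}(u)\big)&=\sum_{r=0}^{\lfloor m/2\rfloor}(-1)^r
\binom{N-2r}{m-2r}\,c_r(u)\,e_r(\la)&\qquad&\text{for}\quad\g_N=\oa_N.
\end{alignat}
In particular, for $m=2k$ and either tuple $u$ in \eqref{delta}, the
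images are $h_k(\la)$ and $(-1)^ke_k(\la)$, respectively.
\end{thm}

\begin{proof}
In the symplectic case $d=N-1$, and $\tr\,A^{(m)}=\binom{d+m}{m}$ by \eqref{dim}.
So \eqref{asp} follows from Lemma~\ref{lem:schur} and \eqref{mean}. Together with
Lemmas~\ref{lem:dual} and~\ref{lem:he}, it shows that for $C=A^{(m)}$
\[
\vp_\la(\om;u)=\sum_r\binom{m-1-\om}{m-2r}\,c_r(-u)\,H_r(\la';\,1-\om/2)
\]
at $\om=-2n$ for all large $n$, and hence identically. Now put $\om=N$. We have
$\binom{m-1-N}{m-2r}c_r(-u)=\binom{N-2r}{m-2r}c_r(u)$, and
$H_r(\la';1-N/2)=(-1)^re_r(\la)$ for $\oa_N$ by Lemma~\ref{lem:he}. This gives
\eqref{ao}.
\end{proof}

It remains to specialize the parameters so as to recover
\cite[Corollaries~3.5, 3.7, 3.9 and~3.11]{imr}.

\begin{cor}\label{cor:diff}
Formulas \eqref{so}, \eqref{ssp}, \eqref{asp} and \eqref{ao} remain valid if the
product $(F_1+u_1)\dots(F_m+u_m)$ and the numbers $c_r(u)$ are replaced,
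respectively, by
\[
\Big(F_1+t+\frac{m-1}2\Big)\dots\Big(F_m+t-\frac{m-1}2\Big)
\qquad\text{and}\qquad\prod_{i=0}^{m-2r-1}\Big(t-\frac{m-1}2+r+i\Big),
\]
or by the differential operators
\[
(-\partial_t+F_1t^{-1})\dots(-\partial_t+F_mt^{-1})
\qquad\text{and}\qquad t^{-2r}\,(-\partial_t+r\,t^{-1})^{m-2r}.
\]
\end{cor}

\begin{proof}
With $u=(v,v-1,\dots,v-m+1)$ and \eqref{prog}, the four formulas become
polynomial identities in $v$. The first claim is the case $v=t+(m-1)/2$. For the
second, substitute $v=-t\partial_t+m-1$ and multiply by $t^{-m}$ on the left.
Then apply the identity
\[
(-t\partial_t+b_1+j-1)\dots(-t\partial_t+b_j)
=t^j\,(-\partial_t+b_1t^{-1})\dots(-\partial_t+b_jt^{-1}),
\]
with $j=m$ and $b_a=F_a$ on one side, and with $j=m-2r$ and $b_a=r$ on the other.
\end{proof}

\end{document}
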